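\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Mixed Frobenius Structure and Projective Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Konishi and Minabe proved that the quantum product of a smooth projective
variety, twisted by a concave vector bundle, gives a mixed Frobenius
structure (MFS) in the non-equivariant limit.
We give a short proof of their theorem.
The filtration and the metrics, originally defined by the poles of the
equivariant pairing, can be read off from the ordinary cohomology of the
projective completion of the bundle, using powers of the divisor at infinity.
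Nondegeneracy then follows from Poincar\'e duality, and compatibility with
the quantum product from the projection formula.
\end{abstract}
\maketitle

\section{Introduction}
We give a short proof of the main theorem of Konishi and Minabe
\cite[Theorem 6.4]{KM14} on local quantum cohomology.

\subsection{A nondegenerate filtration}
Let $X$ be a smooth complex projective variety of dimension $n$ and
$\mathcal{V}$ a vector bundle of rank $r$ on $X$.
The intersection pairing of $X$, twisted by the inverse equivariant Euler
class of $\mathcal{V}$, has poles where the equivariant parameter $\lambda$
vanishes. In \cite[\S 3]{KM14}, the orders of these poles are used to define
a filtration $I_{\bullet}$ on $H^{\rm even}(X)$, and their leading
coefficients to define metrics $g_{\bullet}$ on the graded quotients.
(This is a form of the Jantzen filtration \cite{Jantzen}.)
There the metrics are shown to be well defined and nondegenerate by means of
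elementary divisors over the polynomial ring, and a separate calculation
makes them explicit.

Our starting point is a closed formula for these data.
Let $P=\mathbb{P}(\mathcal{V}\oplus\mathcal{O}_X)$ be the projective
completion of $\mathcal{V}$, let $i:X\to P$ be the zero section and
$\xi$ the class of the divisor at infinity. Then, for $k\geq 0$,
\begin{equation}\label{eq:intro}
I_k=i^*\,\mathrm{Ker}\,\xi^{k+1},\qquad
g_k(i^*a,i^*b)=\int_P\xi^k ab
\quad (a,b\in\mathrm{Ker}\,\xi^{k+1})~,
\end{equation}
where $\xi$ acts on $H^{\rm even}(P)$ by the cup product
(Lemma \ref{lem:comparison}).
In this form, nondegeneracy is a direct consequence of Poincar\'e duality
on $P$ (Proposition \ref{prop:filtration}).

Up to a shift of the index, the right-hand sides of eq.\eqref{eq:intro} are
an instance of the quotient construction in an earlier paper of Konishi and
Minabe \cite[\S 3]{KM12}. Our proof of nondegeneracy is a shortened form of
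the orthogonality argument given there.

\subsection{A mixed Frobenius structure from the projective completion}
Now let $\mathcal{V}$ be concave. The theorem in question says that
$(I_{\bullet},g_{\bullet})$, the non-equivariant limit $\circ$ of the twisted
quantum product, and the Euler vector field form a formal mixed Frobenius
structure (MFS) of charges $n+r-k$ (Theorem \ref{thm:main}).
The proof in \cite{KM14} introduces an auxiliary notion of Frobenius structure
over the polynomial ring in $\lambda$, verifies its axioms for the equivariant
theory, and carries each axiom to the limit
\cite[Definition 5.4, Propositions 5.5 and 6.3]{KM14}.

We set $\lambda=0$ in the product at once. It then has the shape
$x\circ y=xy+i^*i_*Q(x,y)$, so it lifts to $P$, and the lifted correction
$i_*Q(x,y)$ is annihilated by $\xi$ because the zero section does not meet
the divisor at infinity. By eq.\eqref{eq:intro}, this shows that the
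filtration consists of ideals, and the projection formula shows that the
metrics are invariant. The charge $n+r-k$ is $\dim P-k$.
Neither elementary divisors nor the auxiliary structure are needed.
From Gromov--Witten theory we take the same standard facts as \cite{KM14};
they are listed in \S\ref{sec:product}.

The idea of using a projective completion is also due to Konishi and Minabe
\cite{KM12}. They treated the canonical bundles of weak Fano toric surfaces
and of $\mathbb{P}^3$ through the quantum cohomology of the completion,
and Shamoto \cite[\S 1.5]{Shamoto} recovered the case of surfaces from a limit
of its quantum $D$-module.
What we add is the identity \eqref{eq:intro} and the lift of the product
by $i_*$. They apply to every $X$ and every rank, and they involve only the
classical cohomology of $P$.

\subsection{Conventions}
(1) $K$ is a subfield of $\mathbb{C}$, for example $\mathbb{R}$ or
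$\mathbb{C}$. Cohomology has coefficients in $K$, cup products are written by
juxtaposition, and $|x|=j$ for $x\in H^{2j}$.
\\
(2) A metric is a nondegenerate symmetric bilinear form.
In the arguments of a form on a quotient space, we write representatives
in place of their classes.
\\
(3) Numbers of statements in \cite{KM12, KM14} refer to the arXiv versions.

\section{Nondegenerate filtration from the projective completion}
\label{sec:filtration}

\subsection{Notations}
Let $X$, $\mathcal{V}$, $n$, $r$ be as in the introduction.
Concavity is not used until \S\ref{sec:local}. Put $H=H^{\rm even}(X)$ and
$$
\bm{e}=\lambda^r+c_1(\mathcal{V})\lambda^{r-1}+\cdots+c_r(\mathcal{V})
\in H[\lambda]~.
$$
The Chern classes are nilpotent, so $\bm{e}$ is invertible in
$H[\lambda,\lambda^{-1}]$, and $\bm{e}^{-1}$ is $\lambda^{-r}$ plus terms with
lower powers of $\lambda$. The twisted pairing is
$$
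g^{\lambda}(\bm{x},\bm{y})=\int_X\bm{x}\,\bm{y}\,\bm{e}^{-1}
\in K[\lambda,\lambda^{-1}]\qquad(\bm{x},\bm{y}\in H[\lambda])~.
$$

\begin{definition}
A nondegenerate filtration on $H$ is an increasing sequence of subspaces $I_k$
($k\in\mathbb{Z}$), equal to $0$ for $k\ll0$ and to $H$ for $k\gg0$,
with a metric $g_k$ on each $I_k/I_{k-1}$.
\end{definition}

The data which enter the theorem are given by the following formulas
\cite[\S 3.1]{KM14}:
\begin{gather}
I_k^{\lambda}=\{\bm{x}\in H[\lambda]\mid
\lambda^kg^{\lambda}(\bm{x},H[\lambda])\subset K[\lambda]\},\qquad
I_k=\{\bm{x}(0)\mid\bm{x}\in I_k^{\lambda}\},\label{eq:Ik}\\
g_k(\bm{x}(0),\bm{y}(0))=
\mathrm{Res}_{\lambda=0}\,\lambda^{k-1}g^{\lambda}(\bm{x},\bm{y})
\qquad(\bm{x},\bm{y}\in I_k^{\lambda})~.\label{eq:gk}
\end{gather}
That $g_k$ is well defined is part of what we shall prove.

\subsection{The projective completion}
Let $P$ be the bundle of lines in $\mathcal{V}\oplus\mathcal{O}_X$, and put
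$B=H^{\rm even}(P)$ and $\xi=c_1(\mathcal{O}_P(1))$.
By the projective bundle formula (see, e.g., \cite[\S 20]{BottTu}),
the substitution $\bm{x}\mapsto\bm{x}(\xi)$ induces an isomorphism
\begin{equation}\label{eq:PB}
H[\lambda]/(\lambda\bm{e})\cong B,\quad\text{and}\quad
\int_Px\,\xi^j=\delta_{j,r}\int_Xx\quad(x\in H,~0\leq j\leq r)~.
\end{equation}
The zero section $i:X=\mathbb{P}(\mathcal{O}_X)\to P$ has normal bundle
$\mathcal{V}$, and $\mathcal{O}_P(1)$ is trivial along it.
Hence, by the projection and self-intersection formulas,
\begin{equation}\label{eq:zero-section}
i^*\xi=0,\qquad \xi\,i_*x=0,\qquad i^*i_*x=c_r(\mathcal{V})\,x
\qquad(x\in H)~.
\end{equation}
In particular $i^*(\bm{x}(\xi))=\bm{x}(0)$, so that $i^*:B\to H$ is surjective
with kernel $\xi B$. We set
$$
B_k=\{a\in B\mid\xi^{k+1}a=0\}\quad(k\geq0),\qquad B_k=0\quad(k<0)~.
$$

\begin{lemma}\label{lem:comparison}
We have $I_k=i^*B_k$ for all $k$.
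If $k\geq0$ and $\bm{x},\bm{y}\in H[\lambda]$, then
$\bm{x}\in I_k^{\lambda}$ is equivalent to $\bm{x}(\xi)\in B_k$, and
\begin{equation}\label{eq:residue}
\mathrm{Res}_{\lambda=0}\,\lambda^{k-1}g^{\lambda}(\bm{x},\bm{y})
=\int_P\xi^k\,\bm{x}(\xi)\,\bm{y}(\xi)~.
\end{equation}
\end{lemma}
\begin{proof}
By Poincar\'e duality on $X$, applied to each coefficient,
$\bm{x}\in I_k^{\lambda}$ if and only if
$\lambda^k\bm{x}\,\bm{e}^{-1}\in H[\lambda]$.
For $k<0$ this forces $\bm{x}(0)=0$.
For $k\geq0$ it says that $\lambda^{k+1}\bm{x}\in(\lambda\bm{e})$, i.e.
$\bm{x}(\xi)\in B_k$. In both cases $I_k=i^*B_k$ follows.

For $\bm{f}\in H[\lambda]$, the constant term of $\int_X\bm{f}\bm{e}^{-1}$
equals $\int_P\bm{f}(\xi)$. Indeed, both vanish on the ideal
$(\lambda\bm{e})$, and both equal $\delta_{j,r}\int_Xx$ for
$\bm{f}=x\lambda^j$ with $0\leq j\leq r$.
Taking $\bm{f}=\lambda^k\bm{x}\bm{y}$ gives eq.\eqref{eq:residue}.
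\end{proof}

\begin{proposition}\label{prop:filtration}
Eqs.\eqref{eq:Ik}, \eqref{eq:gk} define a nondegenerate filtration on $H$, and
\begin{equation}\label{eq:metric}
g_k(i^*a,i^*b)=\int_P\xi^kab\qquad(k\geq0,~a,b\in B_k)~.
\end{equation}
\end{proposition}
\begin{proof}
Since $\xi$ is nilpotent, the subspaces $I_k=i^*B_k$ increase from $0$ to $H$.
Let $k\geq0$. Multiplication by $\xi^{k+1}$ is self-adjoint for the Poincar\'e
pairing of $P$, so the orthogonal complement of its kernel $B_k$ is its image.
Thus, for $a\in B_k$,
\begin{align*}
\int_P\xi^kab=0\quad(\forall b\in B_k)
&\iff\xi^ka\in\xi^{k+1}B\\
&\iff a\in B_{k-1}+\xi B\iff i^*a\in I_{k-1}~.
\end{align*}
So the radical of the symmetric form $\int_P\xi^kab$ on $B_k$ is exactly the
kernel of the surjection $B_k\to I_k/I_{k-1}$, and the form descends to a
metric. By Lemma \ref{lem:comparison}, this metric is the one prescribed by
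eq.\eqref{eq:gk}.
\end{proof}

\section{Formal mixed Frobenius structure}\label{sec:formal}
In this section we recall the definitions of \cite[\S 5]{KM14} for the formal
scheme attached to $X$.

\subsection{Notations}
Take a homogeneous basis $\phi_0=1,\phi_1,\ldots,\phi_s$ of $H$ in which
$\phi_1,\ldots,\phi_p$ form an integral basis of $H^2(X)$ and are non-negative
on all curves. Let $\{\phi^{\alpha}\}$ be the dual basis for the Poincar\'e
pairing. Put
$$
R=K[[t_0,t_{p+1},\ldots,t_s,q_1,\ldots,q_p]]~,
$$
and let $M^{\dagger}$ be $\mathrm{Spf}\,R$ with the logarithmic structure along
$q_1\cdots q_p=0$. Its logarithmic vector fields form the module
$\mathcal{T}=R\otimes_KH$, where $\phi_{\alpha}$ acts on $R$ as
$q_{\alpha}\,\partial/\partial q_{\alpha}$ if $1\leq\alpha\leq p$ and as
$\partial/\partial t_{\alpha}$ otherwise.
We write $\partial_x$ for the derivation given by $x\in\mathcal{T}$.
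Let $\nabla$ be the connection on $\mathcal{T}$ for which the elements of $H$
are flat; then $[x,y]=\nabla_xy-\nabla_yx$.
Multilinear maps over $K$ are extended to $R$ without change of notation.

\subsection{The axioms}
\begin{definition}\label{def:saito}
Let $\circ$ be a commutative associative $R$-bilinear multiplication on
$\mathcal{T}$ with a unit in $H$, and let $E\in\mathcal{T}$.
The pair $(\circ,E)$ is a formal Saito structure on $M^{\dagger}$ if
\begin{gather}
\nabla_x(y\circ z)=\nabla_y(x\circ z),\qquad\nabla_x\nabla_yE=0
\qquad(x,y,z\in H),\label{eq:S1}\\
[E,x\circ y]-[E,x]\circ y-x\circ[E,y]=x\circ y
\qquad(x,y\in\mathcal{T})~.\label{eq:S2}
\end{gather}
\end{definition}

\begin{definition}\label{def:MFS}
A formal Saito structure $(\circ,E)$ and a nondegenerate filtration
$(I_{\bullet},g_{\bullet})$ on $H$ form a formal MFS of charges $\{D_k\}$ on
$M^{\dagger}$ if each $\mathcal{I}_k=R\otimes_KI_k$ has the following
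properties.\\
(i) It is an ideal for $\circ$, and $g_k(x\circ y,z)=g_k(y,x\circ z)$ for
$x\in\mathcal{T}$ and $y,z\in\mathcal{I}_k$.\\
(ii) It is stable under $[E,-]$, and for $y,z\in\mathcal{I}_k$,
\begin{equation}\label{eq:charge}
\partial_E\,g_k(y,z)-g_k([E,y],z)-g_k(y,[E,z])=(2-D_k)\,g_k(y,z)~.
\end{equation}
\end{definition}

By the Leibniz rule, the left-hand sides of eqs.\eqref{eq:S2},
\eqref{eq:charge} are $R$-bilinear. So it suffices to check these equations on
$K$-bases of $H$ and of $I_k$, respectively.

\section{Local quantum cohomology}\label{sec:local}
From now on $\mathcal{V}$ is concave, i.e. $f^*\mathcal{V}$ has no non-zero
section whenever $f$ is a genus zero stable map to $X$ of non-zero degree.

\subsection{The twisted quantum product}\label{sec:product}
We use the following standard facts; see \cite[\S 4]{Givental},
\cite{CoatesGivental} and, for an exposition, \cite[\S 2.2.1]{IMM}.
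For $d\neq0$, the moduli stack $\overline{M}_{0,m}(X,d)$ of stable maps has
virtual dimension $n-3+m+\int_dc_1(X)$.
By concavity and Riemann--Roch, the spaces $H^1(C,f^*\mathcal{V})$ form a
vector bundle $U_{m,d}$ on it of rank $-r-\int_dc_1(\mathcal{V})$.
Its equivariant Euler class $e_{S^1}(U_{m,d})$ for the scalar action is a
polynomial in $\lambda$ whose constant term is the ordinary Euler class. Let
$$
\Phi^{\lambda}=\sum_{d\neq0}\sum_{m\geq0}\frac{q^d}{m!}
\int_{[\overline{M}_{0,m}(X,d)]^{\rm vir}}
e_{S^1}(U_{m,d})\prod_{j=1}^m ev_j^*\tau~\in K[\lambda][[t,q]]~,
$$
where $\tau=\sum_{\alpha>p}t_{\alpha}\phi_{\alpha}$ and
$q^d=\prod_{j=1}^pq_j^{\int_d\phi_j}$.
The twisted quantum product $\ast$ is defined by
\begin{equation}\label{eq:ast}
g^{\lambda}(x\ast y,z)=g^{\lambda}(xy,z)
+\partial_x\partial_y\partial_z\Phi^{\lambda}\qquad(x,y,z\in H)~,
\end{equation}
and it is associative.
By the divisor and fundamental class axioms, eq.\eqref{eq:ast} is the
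definition used in \cite[\S 6.2]{KM14}, with the term $d=0$ written separately.

Solving eq.\eqref{eq:ast}, we get
$x\ast y=xy+\bm{e}\sum_{\alpha}
(\partial_x\partial_y\partial_{\phi_{\alpha}}\Phi^{\lambda})\,\phi^{\alpha}$.
Put $\Phi=\Phi^{\lambda}|_{\lambda=0}$.
The non-equivariant limit of $\ast$ is therefore the associative product on
$\mathcal{T}$ given, for $x,y\in H$, by
\begin{equation}\label{eq:product}
x\circ y=xy+c_r(\mathcal{V})\,Q(x,y),\qquad
Q(x,y)=\sum_{\alpha}
(\partial_x\partial_y\partial_{\phi_{\alpha}}\Phi)\,\phi^{\alpha}~.
\end{equation}
The Euler vector field is
\begin{equation}\label{eq:Euler}
E=t_0\phi_0+\sum_{\alpha>p}(1-|\phi_{\alpha}|)\,t_{\alpha}\phi_{\alpha}
+c_1(X)+c_1(\mathcal{V})~\in\mathcal{T}~.
\end{equation}
For homogeneous $x\in H$ and $f\in R$, it satisfies
\begin{equation}\label{eq:grading}
\nabla_xE=(1-|x|)\,x,\qquad
[E,fx]=\big(\partial_Ef+(|x|-1)f\big)\,x~.
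\end{equation}

\begin{lemma}\label{lem:saito}
$(\circ,E)$ is a formal Saito structure on $M^{\dagger}$.
\end{lemma}
\begin{proof}
The derivations $\partial_x$ ($x\in H$) commute, and $\Phi$ does not depend on
$t_0$. So eqs.\eqref{eq:product}, \eqref{eq:grading} show that $\circ$ is
commutative with unit $1$ and that eq.\eqref{eq:S1} holds.

A monomial $q^dt_{\alpha_1}\cdots t_{\alpha_m}$ occurs in $\Phi$ only if
$\sum_j|\phi_{\alpha_j}|+\mathrm{rank}\,U_{m,d}$ is the virtual dimension.
This means that $\partial_E\Phi=(3-n-r)\Phi$.
For homogeneous $x,y\in H$, it follows that $\partial_E$ multiplies
$\partial_x\partial_y\partial_{\phi_{\alpha}}\Phi$ by
$|x|+|y|+|\phi_{\alpha}|-n-r$, while $c_r(\mathcal{V})\phi^{\alpha}$ has degree
$n+r-|\phi_{\alpha}|$. Hence $[E,x\circ y]=(|x|+|y|-1)\,x\circ y$,
which gives eq.\eqref{eq:S2}.
\end{proof}

\subsection{The theorem of Konishi and Minabe}
\begin{theorem}[{\cite[Theorem 6.4]{KM14}}]\label{thm:main}
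Let $\mathcal{V}$ be a concave vector bundle of rank $r$ on a smooth complex
projective variety $X$ of dimension $n$. Then
\begin{itemize}
\item the non-equivariant limit $\circ$ of the twisted quantum product,
\item the vector field $E$ in eq.\eqref{eq:Euler}, and
\item the pair $(I_{\bullet},g_{\bullet})$ in eqs.\eqref{eq:Ik}, \eqref{eq:gk}
\end{itemize}
form a formal MFS of charges $\{n+r-k\}_{k\in\mathbb{Z}}$ on $M^{\dagger}$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:filtration} and Lemma \ref{lem:saito}, it remains to
check (i) and (ii) of Definition \ref{def:MFS}.
We may assume $k\geq0$, since $I_k=0$ otherwise.

(i) By $R$-linearity, we may take $x=i^*\tilde{x}$, $y=i^*\tilde{y}$,
$z=i^*\tilde{z}$ with $\tilde{x}\in B$ and $\tilde{y},\tilde{z}\in B_k$. Put
$$
w=\tilde{x}\tilde{y}+i_*Q(x,y)~\in R\otimes_KB~.
$$
By eqs.\eqref{eq:zero-section}, \eqref{eq:product}, we have $i^*w=x\circ y$ and
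$\xi^{k+1}w=0$. Hence $x\circ y\in\mathcal{I}_k$.
Moreover eq.\eqref{eq:metric} and the projection formula give
\begin{equation}\label{eq:three-point}
g_k(x\circ y,z)=\int_P\xi^kw\tilde{z}
=\int_P\xi^k\tilde{x}\tilde{y}\tilde{z}
+\delta_{k,0}\,\partial_x\partial_y\partial_z\Phi~.
\end{equation}
The right-hand side is symmetric in $\tilde{y}$ and $\tilde{z}$, so it also
equals $g_k(y,x\circ z)$.

(ii) The subspace $B_k$ is graded, hence so is $I_k$, and $\mathcal{I}_k$ is
stable under $[E,-]$ by eq.\eqref{eq:grading}.
For homogeneous $y,z\in I_k$, the left-hand side of eq.\eqref{eq:charge} is
$(2-|y|-|z|)\,g_k(y,z)$. Applying eq.\eqref{eq:metric} to homogeneous lifts,
we see that $g_k(y,z)=0$ unless $|y|+|z|=\dim P-k=n+r-k$.
\end{proof}

\subsection{Remarks on the filtration}
The following remarks are not needed for the proof.

\begin{remark}[on the quantum corrections]
By eq.\eqref{eq:three-point}, the only graded quotient on which the action of
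$\mathcal{T}$ involves Gromov--Witten invariants is $\mathcal{I}_0$.
The space $I_0=c_r(\mathcal{V})H$ is the even part of the narrow cohomology of
the total space of $\mathcal{V}$, studied by Shoemaker \cite{Shoemaker}.
\end{remark}

\begin{remark}[on the explicit formulas]
The description of $(I_{\bullet},g_{\bullet})$ in \cite[\S 6.3]{KM14} is
obtained by restricting to the divisor at infinity
$P_{\infty}=\mathbb{P}(\mathcal{V})$.
Identify $H^{\rm even}(P_{\infty})=H[\lambda]/(\bm{e})$ with $H^{\oplus r}$
by the basis $\lambda^{r-1},\ldots,1$.
Let $p_1,p_r$ be the first and last coordinates, and $N$ the multiplication by
$\lambda$, i.e. the companion matrix of $\bm{e}$.
A class lies in $B_k$ if and only if its restriction lies in
$\mathrm{Ker}\,N^k$, so division by $\bm{e}$ gives
$$
I_k=c_r(\mathcal{V})H+p_r(\mathrm{Ker}\,N^k)\qquad(k\geq0)~.
$$
Taking $a=i_*x$ and $b=i_*y$ in eq.\eqref{eq:metric}, we get
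$g_0(c_r(\mathcal{V})x,c_r(\mathcal{V})y)=\int_Xc_r(\mathcal{V})xy$.
For $k>0$ and $a,b\in\mathrm{Ker}\,N^k$, we get
$$
g_k(p_r(a),p_r(b))=\int_{P_{\infty}}a\,N^{k-1}b
=\int_Xp_r(a)\,p_1(N^{k-1}b)~,
$$
because $a-p_r(a)$ is a multiple of $\lambda$ and $p_1$ is integration along
the fibers.
\end{remark}

\begin{remark}[on the local projective plane]
Let $X=\mathbb{P}^2$ with hyperplane class $h$, and let $\mathcal{V}$ be its
canonical bundle. Then $B=K[h,\xi]/(h^3,\,\xi^2-3h\xi)$, and
eq.\eqref{eq:intro} gives $I_0=I_1=I_2=Kh\oplus Kh^2$ and $I_3=H$, with
$g_0(h,h^2)=-1/3$ and $g_3(1,1)=\int_P\xi^3=9$.
The charges of the two non-zero quotients are $3$ and $0$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BottTu}
R.~Bott and L.~W.~Tu,
{\it Differential forms in algebraic topology},
Graduate Texts in Mathematics 82, Springer, 1982.

\bibitem{CoatesGivental}
T.~Coates and A.~Givental,
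{\it Quantum Riemann--Roch, Lefschetz and Serre},
Ann. of Math. (2) {\bf 165} (2007), 15--53.

\bibitem{Givental}
A.~Givental,
{\it Elliptic Gromov--Witten invariants and the generalized mirror conjecture},
in: Integrable systems and algebraic geometry (Kobe/Kyoto, 1997),
World Scientific, 1998, 107--155; arXiv:math/9803053.

\bibitem{IMM}
H.~Iritani, E.~Mann and T.~Mignon,
{\it Quantum Serre theorem as a duality between quantum $D$-modules},
Int. Math. Res. Not. (2016), no.~9, 2828--2888; arXiv:1412.4523.

\bibitem{Jantzen}
J.~C.~Jantzen,
{\it Moduln mit einem h\"ochsten Gewicht},
Lecture Notes in Mathematics 750, Springer, 1979.

\bibitem{KM12}
Y.~Konishi and S.~Minabe,
{\it Mixed Frobenius structure and the local A-model},
Kyoto J. Math. {\bf 60} (2020), 997--1032; arXiv:1209.5550.

\bibitem{KM14}
Y.~Konishi and S.~Minabe,
{\it Mixed Frobenius structure and local quantum cohomology},
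Publ. Res. Inst. Math. Sci. {\bf 52} (2016), 43--62; arXiv:1405.7476.

\bibitem{Shamoto}
Y.~Shamoto,
{\it Mixed trTLEP-structures and mixed Frobenius structures},
arXiv:1512.08885.

\bibitem{Shoemaker}
M.~Shoemaker,
{\it Narrow quantum $D$-modules and quantum Serre duality},
arXiv:1811.01888.

\end{thebibliography}
\end{document}
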